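\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\mass}{\mathfrak m}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Umbilic Points and the Singular Obata Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed Einstein three-manifold, we study conformal metrics of constant scalar curvature whose defining scale changes sign. Gover and Waldron asked whether an analog of Obata's uniqueness theorem holds for these singular metrics. We prove that it does as soon as the zero locus of the scale has one umbilic point: the manifold is then a round sphere, divided into two hyperbolic spaces. This decides the question for every topological type of zero locus except unions of tori and Klein bottles. On the sphere we also decide it for all minimal surfaces and all Willmore minimizers. The general umbilic-free case is left open. The proof rests on a sharp two-point inequality for singular Yamabe metrics on disjoint domains, valid in all dimensions. This inequality also gives a positive mass theorem for surfaces in the three-sphere and a rigidity theorem in every odd dimension.
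\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a closed Einstein manifold, every conformally related metric of constant scalar curvature is again Einstein. This theorem of Obata~\cite{Obata} is the basic uniqueness result for the Yamabe problem. If the new metric on $(M^d,g)$ is written as $g^o=\sigma^{-2}g$, then its scalar curvature is $-d(d-1)\cS_\sigma$, where
\begin{equation}\label{S}
\cS_\sigma:=|\nabla\sigma|^2-\frac2d\,\sigma\,(\Delta+J)\sigma\, ,\qquad J:=\frac{\mathit{Sc}^g}{2(d-1)}\, .
\end{equation}
This expression is polynomial in the jets of $\sigma$, so the equation
\begin{equation}\label{SY}
\cS_\sigma=1
\end{equation}
continues to make sense where $\sigma$ vanishes~\cite{Gover}. Its solutions are called {\it singular Yamabe scales}. Along the zero locus $\Sigma$ of a solution we have $|\nabla\sigma|=1$. Thus $\Sigma$ is an embedded hypersurface, and it is a conformal infinity for $g^o$ from both sides.

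The model examples live on the unit sphere $S^d\subset\R^{d+1}$. They are the {\it standard scales}
\begin{equation}\label{standard}
\sigma(x)=a+b\cdot x\, ,\qquad |b|^2-a^2=1\, ,
\end{equation}
which display $S^d$ as two hyperbolic spaces joined along a round hypersphere. Gover and Waldron~\cite{GWObata} proposed singular versions of Obata's problem, of which we consider the following.

\begin{problem}\label{problem}
Is every smooth, sign-changing singular Yamabe scale on the round sphere standard? More generally, on a closed Einstein manifold, must the metric~$g^o$ defined by such a scale be Einstein?
\end{problem}

Obata's argument integrates the squared length of the trace-free Ricci tensor of $g^o$ against a weight. When $\sigma$ has zeros this integral generally diverges, and the argument gives no conclusion.

There is a local constraint on $\Sigma$. By the work of Loewner and Nirenberg~\cite{LN}, Equation~\eqref{SY} can be solved uniquely on each side of any closed hypersurface in $S^d$, but smoothness up to the hypersurface is obstructed~\cite{ACF,Mazzeo}. The obstruction is the gradient of a conformally invariant energy~\cite{GW21,Graham}, and for $d=3$ it vanishes exactly when $\Sigma$ is a Willmore surface. An embedded Willmore sphere in $S^3$ is round~\cite{Bryant}, so this answers the first question when $\Sigma$ is a single sphere. It leaves many other candidates, among them the minimal surfaces that Lawson constructed in every genus~\cite{Lawson}. For each candidate one must decide whether the solutions on the two sides fit together, and this depends on a coefficient in their expansions that is not locally determined.

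Our main result shows that in dimension three the matter can be decided at a single point.

\begin{theorem}\label{main}
Let $(M^3,g)$ be a closed, connected Einstein manifold, and let $\sigma$ be a $C^4$ singular Yamabe scale on $M$ with zero locus $\Sigma$. If $\Sigma$ has an umbilic point, then $(M,g)$ is a round sphere and $\sigma$ is standard. In particular, this conclusion holds whenever some component of $\Sigma$ has non-zero Euler characteristic.
\end{theorem}

The simplest Willmore surface without umbilic points is the Clifford torus, and we exclude it by a separate argument. The theorems of Brendle~\cite{Brendle} and Marques--Neves~\cite{MN} then give the following.

\begin{corollary}\label{minimal}
Let $\sigma$ be a smooth singular Yamabe scale on $S^3$ with zero locus $\Sigma\neq\emptyset$. Suppose that $\Sigma$ is M\"obius equivalent to a minimal surface, or that it is connected and minimizes the Willmore energy among surfaces of its genus. Then $\sigma$ is standard.
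\end{corollary}

These results stop short of a complete solution of Problem~\ref{problem} in dimension three. We do not treat a general zero locus all of whose components are umbilic-free tori or Klein bottles. Embedded Willmore surfaces of this kind exist, for example among Pinkall's Hopf tori~\cite{Pinkall}.

Theorem~\ref{main} is a case of a result in all odd dimensions. A closed conformal manifold is {\it Kleinian} if it is the quotient of a domain in $S^d$ by a group of M\"obius transformations acting freely and properly discontinuously. Closed manifolds of constant curvature are Kleinian.

\begin{theorem}\label{odd}
Let $d\geq3$ be odd, and let $\sigma$ be a $C^{d+1}$ singular Yamabe scale on a closed Kleinian $d$-manifold. Suppose that at one point its zero locus has contact of order $\frac{d+1}2$ with a round hypersphere. Then the lift of $\sigma$ is the restriction of a standard scale. In particular $g^o$ is hyperbolic.
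\end{theorem}

Examples in Section~\ref{cylinders} show that this fails in every even dimension, and that $C^{d+1}$ cannot be weakened to $C^{d,1}$.

Behind these theorems is the fact that the mismatch between the two sides has a sign. Let $\Sigma\subset S^3$ be any smooth, closed, embedded surface. Let $\sigma$ be assembled from the Loewner--Nirenberg solutions on the components of $S^3\setminus\Sigma$, with signs that alternate across $\Sigma$. After stereographic projection, with $r$ the signed distance to $\Sigma$, it has an expansion
\begin{equation}\label{expansion}
\sigma=r+\alpha r^2+\beta r^3+\lambda r^4\log|r|+\gamma_\pm r^4+o(r^4)\, ,\qquad \pm r>0\, .
\end{equation}
The functions $\alpha,\beta,\lambda$ on $\Sigma$ are local, while $\gamma_+$ and $\gamma_-$ are global. We call
$$
\mass:=\gamma_--\gamma_+
$$
the {\it mass} of $\Sigma$. It is a conformal density of weight $-3$; see Section~\ref{masssec}.

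\begin{theorem}\label{PMT}
At each umbilic point of a smooth, closed, embedded surface $\Sigma\subset S^3$ we have $\mass\geq0$. Equality at one such point holds if and only if $\Sigma$ is a round sphere.
\end{theorem}

All three theorems follow from an inequality relating the values of $\sigma$ at two points on opposite sides of its zero locus. Call a function $\sigma$ on $S^d$ {\it admissible} if it is Lipschitz, the open sets
$$
M_\pm:=\{\pm\sigma>0\}
$$
are both non-empty, and $\sigma$ is a smooth solution of Equation~\eqref{SY} on $M_+\cup M_-$. Nothing is assumed about its zero set. For such a function put
\begin{equation}\label{Z}
Z(x,y):=-\frac{4\,\sigma(x)\,\sigma(y)}{|x-y|^2}\, ,\qquad x\in M_+\, ,\ y\in M_-\, ,
\end{equation}
where $|x-y|$ is the distance in $\R^{d+1}$.

\begin{theorem}\label{twopoint}
Let $d\geq3$ and let $\sigma$ be admissible. Then:
\begin{enumerate}
\item[(i)] $Z\leq1$ on $M_+\times M_-$.
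\item[(ii)] If $Z=1$ at one pair of points, then $\sigma$ is standard.
\item[(iii)] Suppose that $\sigma$ is not standard, and is $C^2$ near a point $p$ with $\sigma(p)=0$. Then there is a constant $c>0$ such that
$$
Z(x,y)\leq 1-c\,\sigma(x)^d
$$
for all $x\in M_+$ sufficiently close to $p$ and all $y\in M_-$.
\end{enumerate}
\end{theorem}

In Euclidean terms $2|\sigma|$ is the hyperbolic radius of~\cite{BF}. Part~(i) is therefore a higher dimensional form of Lavrentiev's inequality for the conformal radii of disjoint plane domains~\cite{Lavrentiev}; for extensions that use harmonic and $p$-harmonic radii instead, see~\cite{Levitskii}. Part~(iii) is a boundary Schwarz lemma in the spirit of Burns--Krantz~\cite{BK} and Bracci--Kraus--Roth~\cite{BKR}. For plane domains, rigidity theorems involving the first global coefficient were obtained by Shen and Wang~\cite{SW}.

To prove Theorem~\ref{twopoint} we transfer the solution on $M_-$ to $M_+$ by a M\"obius invariant Legendre transform, and show that the result obeys a differential inequality. The calculation is a two-point maximum principle of the kind used in~\cite{Andrews,Brendle}. Legendre transforms are applied to viscosity solutions in~\cite{ALL}, and a duality for smooth conformally flat metrics, coming from hypersurfaces in hyperbolic space, appears in~\cite{EGM}.

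Theorem~\ref{twopoint} is proved in Section~\ref{dualsec}, and Theorems~\ref{main},~\ref{odd} and~\ref{PMT} in Section~\ref{umbsec}. The proof of Corollary~\ref{minimal} is in Section~\ref{examples}.

\subsection{Conventions}
Throughout, $d\geq3$ and $\Delta=\nabla^a\nabla_a$. Two hypersurfaces have {\it contact of order $j$} at a point if, written as graphs over a common tangent plane there, they have the same $j$-jet. An umbilic point of a hypersurface in $S^d$ is thus a point of second order contact with a round hypersphere. The linear dilation factor of a conformal map $\gamma$ is denoted $|\gamma'|$.

\section{Singular Yamabe Scales}

We begin with the conformal covariance of the problem. It allows each computation to be made in the most convenient metric, and it reduces questions on Kleinian manifolds to questions on the sphere.

\subsection{Conformal invariance}
A {\it scale} is a conformal density of weight one. It is represented by a function $\sigma$ in the metric $g$ and by $\Omega\sigma$ in the metric $\Omega^2g$. We use the same letter for a scale and for its representative in the metric at hand. The function $\cS_\sigma$ does not depend on this choice.

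By a {\it flat chart} we mean a M\"obius transformation of $S^d$ followed by stereographic projection, with scales represented in the Euclidean metric. A map $\gamma$ of this kind obeys
$$
|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2\, .
$$
Hence Formula~\eqref{Z} computes the same function $Z$ in every flat chart.

In a flat chart, the scales $a+b\cdot x$ on the sphere become the linear combinations of $1,x_1,\ldots,x_d$ and $|x|^2$. On a connected open set these are exactly the functions whose Hessian is pure trace. Whether the Hessian of a scale is pure trace at a given point does not depend on the flat chart (see~\cite{Gover}). Since $\cS_{a+b\cdot x}=|b|^2-a^2$, a solution of Equation~\eqref{SY} on a connected open set with pure trace Hessian is the restriction of a standard scale.

\subsection{The singular Laplacian}
Given a scale $\sigma$, the Laplacian of $\sigma^{-2}g$ is
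$$
\Delta^{\!\sigma}f=\sigma^2\Delta f-(d-2)\,\sigma\,\nabla\sigma\cdot\nabla f\, .
$$
If $\varphi$ is a positive function and $\tau=\sigma\varphi^{-2/(d-2)}$, the transformation law for scalar curvature reads
\begin{equation}\label{Yamabe}
\Delta^{\!\sigma}\varphi=\frac{d(d-2)}4\Big(\cS_\tau\,\varphi^{\frac{d+2}{d-2}}-\cS_\sigma\,\varphi\Big)\, .
\end{equation}
When $\cS_\sigma=\cS_\tau=1$, the linearization at $\varphi=1$ is the operator $\Delta^{\!\sigma}-d$. To find its behavior at the zero locus, differentiate to obtain
$$
\Delta^{\!\sigma}(\sigma^jq)=\sigma^j\Big[j(j+1-d)|\nabla\sigma|^2q+j\sigma q\,\Delta\sigma+(2j+2-d)\,\sigma\nabla\sigma\cdot\nabla q+\sigma^2\Delta q\Big]\, .
$$
So, wherever $\sigma$ and $q$ are bounded in $C^2$ and $|\nabla\sigma|^2=1+O(\sigma)$,
\begin{equation}\label{indicial}
(\Delta^{\!\sigma}-d)(\sigma^jq)=(j+1)(j-d)\,\sigma^jq+O(\sigma^{j+1})\, ,
\end{equation}
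with an error constant that depends only on those bounds, $j$ and $d$.

\subsection{Kleinian manifolds}

\begin{lemma}\label{lift}
Let $M=D/\Gamma$ be a closed Kleinian manifold, and let $\sigma$ be a $C^3$ singular Yamabe scale on $M$ with non-empty zero locus. Then the lift of $\sigma$ to $D$, represented in the round metric and extended by zero to $S^d$, is admissible.
\end{lemma}

\begin{proof}
The lift takes both signs because $|\nabla\sigma|=1$ on its zero locus. It is smooth away from its zeros by elliptic regularity. Only the Lipschitz property needs proof, and for this we may assume that $\Gamma$ is infinite, since otherwise $D=S^d$.

For each $\gamma\in\Gamma$ we have
$$
|\gamma'(x)|^{-1}=\ell_\gamma(x):=a_\gamma+b_\gamma\cdot x\, ,\qquad a_\gamma=\sqrt{1+|b_\gamma|^2}\, ,
$$
and the lift obeys $\sigma(\gamma x)=\sigma(x)/\ell_\gamma(x)$. Choose a compact set $K$ with $\Gamma K=D$, and $\delta>0$ such that the closed $2\delta$-neighborhood $K'$ of $K$ lies in $D$. The translates of $K'$ have bounded overlap, so
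$$
\Vol(\gamma K')=\int_{K'}\ell_\gamma^{-d}\longrightarrow0
$$
as $\gamma$ leaves finite subsets of $\Gamma$. Since $\ell_\gamma\leq2a_\gamma$, this forces $a_\gamma\to\infty$. The function $\ell_\gamma^{-d}$ has total integral $\Vol(S^d)$, and it tends to zero uniformly outside the $\delta$-ball about $-b_\gamma/|b_\gamma|$. Hence this point is at distance at least $\delta$ from $K$ for all but finitely many $\gamma$. It follows that $\ell_\gamma\geq c\,a_\gamma$ on $K$, with $c>0$ independent of $\gamma$. For $x\in K$ we now have
$$
|\sigma(\gamma x)|\leq \frac C{a_\gamma}\, ,\qquad
|\nabla\sigma|(\gamma x)=\big|\nabla\sigma-\sigma\nabla\log\ell_\gamma\big|(x)\leq C\, .
$$
Thus $\sigma$ tends to zero at $\partial D$ and has bounded gradient in $D$, so its extension by zero is Lipschitz.
\end{proof}

\section{The Dual Scale}\label{dualsec}

In this section $\sigma$ is a fixed admissible function. When its zero locus is a round hypersphere, the two sides can be compared by reflection. The next definition provides a substitute for reflection in general.

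\begin{definition}
The {\it dual scale} $\sigma^\vee$ is defined on $M_+$ by
$$
\frac1{\sigma^\vee(x)}:=\max_{y\in\overline{M_-}}\ \frac{4\,|\sigma(y)|}{|x-y|^2}\, .
$$
\end{definition}

The compact set $\overline{M_-}$ is disjoint from $M_+$, and $\sigma$ vanishes on its boundary. Therefore $\sigma^\vee$ is positive and continuous, and the maximum is attained at a point of $M_-$. We shall study the continuous positive function
\begin{equation}\label{v}
v(x):=\Big(\frac{\sigma(x)}{\sigma^\vee(x)}\Big)^{\frac{d-2}2}=\max_{y\in M_-}Z(x,y)^{\frac{d-2}2}\, ,\qquad x\in M_+\, .
\end{equation}

\subsection{A differential inequality}
The dual scale need not be differentiable, but it obeys $\cS_{\sigma^\vee}\geq1$ in the viscosity sense.

\begin{proposition}\label{dual}
Let $\tau$ be a $C^2$ scale near $x_0\in M_+$ such that $\tau\leq\sigma^\vee$, with equality at $x_0$. Then $\cS_\tau(x_0)\geq1$. If $\cS_\tau(x_0)=1$, then the Hessian of $\tau$ in a flat chart is pure trace at $x_0$.
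\end{proposition}

\begin{proof}
Let $y_0\in M_-$ realize the maximum that defines $\sigma^\vee(x_0)$. Choose a flat chart sending $x_0$ to the origin and $y_0$ to infinity, and near $y_0$ use the inverted coordinate $z=y/|y|^2$. In the metric $|dz|^2$ the scale $-\sigma$ is represented by
$$
s(z)=-|z|^2\,\sigma\big(z/|z|^2\big)\, ,
$$
which is a smooth positive solution of Equation~\eqref{SY} near $z=0$. The inequality $\tau\leq\sigma^\vee$ gives $4\tau(x)|\sigma(y)|\leq|x-y|^2$. Multiplying by $|z|^2$, we obtain
\begin{equation}\label{touch}
4\,\tau(x)\,s(z)\leq1-2\,x\cdot z+|x|^2|z|^2
\end{equation}
for small $x$ and $z$, with equality at $x=z=0$.

From now on all quantities are evaluated at the origin. The terms of order zero and one in~\eqref{touch} give $4\tau s=1$ and $\nabla\tau=0=\nabla s$. Put
$$
A:=-\frac{\nabla^2\tau}\tau\, ,\qquad B:=-\frac{\nabla^2s}s\, .
$$
The second order terms give
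\begin{equation}\label{form}
A(\xi,\xi)+B(\eta,\eta)-4\,\xi\cdot\eta\geq0\quad\text{for all }\xi,\eta\in\R^d\, .
\end{equation}
Because the gradients vanish, Equation~\eqref{S} says that
$$
\cS_\tau=\frac2d\,\tau^2\operatorname{tr}A\, ,\qquad 1=\frac2d\,s^2\operatorname{tr}B\, .
$$
Set $\eta=4s^2\xi$ in~\eqref{form} and sum over an orthonormal basis. The result is
$$
\operatorname{tr}A\geq16\,d\,s^2-16\,s^4\operatorname{tr}B=8\,d\,s^2\, ,
$$
whence $\cS_\tau\geq16\,\tau^2s^2=1$.

If equality holds, the semidefinite form~\eqref{form} vanishes on $(\xi,4s^2\xi)$ for each basis vector $\xi$. These vectors then lie in its kernel, and this gives $A=8s^2\,{\rm Id}$.
\end{proof}

In terms of $v$, the proposition implies a linear inequality.

\begin{lemma}\label{test}
Let $\phi$ be a $C^2$ function near $x_0\in M_+$. If $v+\phi$ has a local maximum at $x_0$, then
$$
\Delta^{\!\sigma}\phi\leq d\,(1-v)\quad\text{at }x_0\, .
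$$
\end{lemma}

\begin{proof}
The function $\varphi:=v(x_0)+\phi(x_0)-\phi$ obeys $\varphi\geq v>0$ near $x_0$, with equality at $x_0$. So Proposition~\ref{dual} applies to $\tau=\sigma\varphi^{-2/(d-2)}$. At $x_0$, Equation~\eqref{Yamabe} then gives
$$
-\Delta^{\!\sigma}\phi\geq\frac{d(d-2)}4\Big(v^{\frac{d+2}{d-2}}-v\Big)\geq d\,(v-1)\, .
$$
The last step compares a convex function of $v$ with its tangent line at $v=1$.
\end{proof}

\subsection{The two-point inequality}
We now apply Lemma~\ref{test} with three different choices of $\phi$.

\begin{proof}[Proof of Theorem~\ref{twopoint}]
{\it Part} (i). We work in the round metric. Since
$$
-4\sigma(x)\sigma(y)\leq\big(\sigma(x)-\sigma(y)\big)^2
$$
and $\sigma$ is Lipschitz, $v$ is bounded. Equation~\eqref{SY}, with $J=d/2$, gives
$$
\Delta^{\!\sigma}\log\sigma=\sigma\Delta\sigma-(d-1)|\nabla\sigma|^2=-\frac{d-2}2\,|\nabla\sigma|^2-\frac d2\,(1+\sigma^2)\geq-C
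$$
on $M_+$. For $\varepsilon>0$ the function $v+\varepsilon\log\sigma$ tends to $-\infty$ at $\partial M_+$, so it attains its maximum. At a maximum point Lemma~\ref{test} gives $v\leq1+\varepsilon C/d$. Hence, for every $x\in M_+$,
$$
v(x)+\varepsilon\log\sigma(x)\leq1+\frac{\varepsilon C}d+\varepsilon\log\max\sigma\, .
$$
Letting $\varepsilon\to0$ shows that $v\leq1$, and so $Z\leq1$.

\medskip

{\it Part} (ii). Let $W$ be a component of $M_+$ containing a point where $v=1$. We first show, by Hopf's argument, that $v\equiv1$ on $W$. If not, then in a flat chart there is a closed ball $\overline B=\{|x|\leq R\}\subset W$ that meets $\{v=1\}$ in exactly one point $x_1$, with $|x_1|=R$. Let $U$ be a small ball about $x_1$ whose closure lies in $W\setminus\{0\}$, and put
$$
\phi=e^{-N|x|^2}-e^{-NR^2}\, .
$$
For $N$ large we have $(\Delta^{\!\sigma}-d)\phi>0$ on $U$. Now $v<1$ on $\partial U\cap\overline B$, while $\phi<0$ outside $\overline B$. So for small $\varepsilon>0$ the function $v-1+\varepsilon\phi$ is negative on $\partial U$. It vanishes at $x_1$, and therefore has a non-negative maximum inside $U$. There Lemma~\ref{test} gives
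$$
\varepsilon\Delta^{\!\sigma}\phi\leq d\,(1-v)\leq d\,\varepsilon\phi\, ,
$$
which is a contradiction.

Thus $\sigma=\sigma^\vee$ on $W$. The equality case of Proposition~\ref{dual}, with $\tau=\sigma$, shows that the Hessian of $\sigma$ is pure trace throughout $W$. So $\sigma$ agrees on $W$ with a standard scale $\sigma_0$. As $\sigma_0$ vanishes on $\partial W$, the set $W$ is the whole ball $\{\sigma_0>0\}$.

It remains to identify $\sigma$ on the other side. Choose a flat chart in which $\sigma_0=x_d$, so that $M_-$ lies in the lower half-space. For each $x\in W$ there is a point $y\in M_-$ with $Z(x,y)=1$. By part~(i), $x$ maximizes the function $\xi\mapsto\xi_d/|\xi-y|^2$ on $W$, and so $x$ is the mirror image of $y$. The equation $Z(x,y)=1$ now reads $\sigma(y)=y_d$. As $x$ ranges over $W$, the point $y$ ranges over the entire lower half-space. Hence $\sigma=\sigma_0$ everywhere.

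\medskip

{\it Part} (iii). By the first two parts, $v<1$ on $M_+$. Take a flat chart with $p$ at the origin, and for small $\delta>0$ let $U=M_+\cap\{|x|<2\delta\}$. Since $\sigma$ is $C^2$ near $p$, Equation~\eqref{SY} gives $|\nabla\sigma|^2=1+O(\sigma)$ on $U$. By Equation~\eqref{indicial} there is a constant $N>0$ such that, for all sufficiently small $\delta$,
$$
(\Delta^{\!\sigma}-d)\big(\sigma^d(\delta^2-|x|^2)\big)\geq-N\sigma^{d+1}\, ,\qquad
(\Delta^{\!\sigma}-d)\,\sigma^{d+1}\geq\sigma^{d+1}
$$
on $U$. Fix such a $\delta$. Then
$$
\phi:=\sigma^d\big(\delta^2-|x|^2+N\sigma\big)
$$
obeys $(\Delta^{\!\sigma}-d)\phi\geq0$ on $U$.

On $\partial U$ we have $\phi\leq0$, except on the set $\{|x|=2\delta,\ N\sigma\geq3\delta^2\}$. This is a compact subset of $M_+$, so $1-v$ has a positive lower bound on it. Hence, for some $\varepsilon>0$, the upper limit of $v-1+\varepsilon\phi$ at every point of $\partial U$ is at most zero. If this function were positive somewhere, it would have a positive maximum inside $U$. There Lemma~\ref{test} would give
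$$
\varepsilon\Delta^{\!\sigma}\phi\leq d\,(1-v)<d\,\varepsilon\phi\, ,
$$
which is impossible. So $v\leq1-\varepsilon\phi$ on $U$, and in particular
$$
v\leq1-\tfrac34\,\varepsilon\delta^2\sigma^d\quad\text{on }M_+\cap\{|x|<\delta/2\}\, .
$$
Since $Z(x,y)\leq v(x)^{2/(d-2)}$, the claim follows.
\end{proof}

\section{Rigidity at Umbilic Points}\label{umbsec}

For a non-standard scale, Theorem~\ref{twopoint} forces $Z$ to fall below $1$ by at least a multiple of the $d$th power of the distance to the zero locus. We now compare this with the Taylor expansion of $\sigma$.

\subsection{Parity along the normal}
We write points of $\R^d$ as $x=(x',t)$ with $x'\in\R^{d-1}$.

\begin{lemma}\label{parity}
Let $d$ be odd and $k=\frac{d+3}2$. Let $\sigma$ be a $C^d$ solution of Equation~\eqref{SY} near $0\in\R^d$, with $\sigma(x',0)=O(|x'|^k)$ and $\partial_t\sigma(0)>0$. Then
$$
\sigma(0,t)=t+e(t)+o(|t|^d)\, ,
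$$
where $e$ is an even polynomial with $e(t)=O(|t|^k)$.
\end{lemma}

\begin{proof}
Put $\psi=\sigma-t$. Since $|\nabla\sigma(0)|=1$, both $\psi$ and $\nabla\psi$ vanish at the origin. Equation~\eqref{SY} becomes
\begin{equation}\label{psi}
L\psi=\psi\,\Delta\psi-\frac d2\,|\nabla\psi|^2\, ,\qquad L:=d\,\partial_t-t\Delta\, .
\end{equation}
Here $L$ is the flat Laplace--Robin operator of~\cite{GW14}. It lowers the degree of a homogeneous polynomial by one and reverses its parity in $t$. Moreover
$$
L\big(t^jq(x')\big)=j(d+1-j)\,t^{j-1}q-t^{j+1}\Delta q\, .
$$
Inspecting the lowest power of $t$ shows that $L$ is injective on polynomials of degree at most $d$ that are divisible by $t$.

Let $\psi_2,\ldots,\psi_d$ be the homogeneous terms in the Taylor expansion of $\psi$. Suppose that $2\leq m<k$ and that $\psi_j=0$ for all $j<m$. The right hand side of Equation~\eqref{psi} is then $O(|x|^{2m-2})$, and $2m-2>m-1$, so $L\psi_m=0$. The hypothesis on $\sigma(x',0)$ says that $\psi_m$ is divisible by $t$. Hence $\psi_m=0$, and by induction this holds for all $m<k$.

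The right hand side of Equation~\eqref{psi} is therefore $O(|x|^{2k-2})=O(|x|^{d+1})$, and so $L\psi_m=0$ for every $m\leq d$. The part of $\psi_m$ that is odd in $t$ is also annihilated by $L$. It is divisible by $t$, and so it vanishes. The lemma follows with $e(t)=\sum_{m=k}^d\psi_m(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
By Lemma~\ref{lift}, the lift of $\sigma$ extends to an admissible function. Choose a flat chart in which a lift of the given point is the origin, the osculating hypersphere is $\{t=0\}$, and $\partial_t\sigma(0)>0$. The contact hypothesis says that $\sigma(x',0)=O(|x'|^k)$, so Lemma~\ref{parity} applies.

Because $\sigma$ is $C^{d+1}$, its Taylor expansion has one further term. This term has the even degree $d+1$, so it may be absorbed into $e$. Thus
$$
\sigma(0,t)=t+e(t)+o(|t|^{d+1})\, ,
$$
with $e$ even and $e^2=O(t^{d+3})$. For small $t>0$ it follows that
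$$
Z\big((0,t),(0,-t)\big)=-\frac{\sigma(0,t)\,\sigma(0,-t)}{t^2}=1-\frac{e(t)^2}{t^2}+o(t^d)=1+o(t^d)\, .
$$
By Theorem~\ref{twopoint}(iii), this is possible only if $\sigma$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An Einstein three-manifold has constant curvature. So $M=D/\Gamma$, where $D$ is a round ball, the complement of a point, or all of $S^3$, and $\Gamma$ acts by hyperbolic, Euclidean or spherical isometries respectively. For $d=3$ the contact hypothesis of Theorem~\ref{odd} is exactly that the point be umbilic. The proof of that theorem shows that the lift of $\sigma$, extended by zero, is a standard scale $a+b\cdot x$.

A standard scale does not vanish on an open set, so $D$ is not a ball. In the Euclidean case the lift would be a non-constant polynomial on $\R^3$ that descends to a compact quotient, which is also impossible. Hence $D=S^3$. The group $\Gamma\subset O(4)$ preserves $\sigma$, so it fixes the point $b/|b|$. Since it acts freely, it is trivial.

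Finally, on a component of $\Sigma$ without umbilic points, the direction of the larger principal curvature is a continuous line field. Such a component has Euler characteristic zero.
\end{proof}

\subsection{Positivity of the mass}\label{masssec}
We use the following existence and regularity theorem~\cite{LN,ACF,Mazzeo}. On a domain in $S^3$ with smooth non-empty boundary, Equation~\eqref{SY} has a unique positive solution that tends to zero at the boundary. If $r$ is the distance to the boundary, this solution has an asymptotic expansion
$$
\sigma\sim r\sum_{j\geq0}f_j\,(r^3\log r)^j\, ,
$$
which may be differentiated term by term. The functions $f_j$ are smooth up to the boundary, and $f_0=1$ there. The coefficients of $r^2$, $r^3$ and $r^4\log r$ are determined by formal substitution into the equation.

When $r$ is the signed distance to a surface $\Sigma$, this formal computation is the same for $r<0$ as for $r>0$. That gives the expansion~\eqref{expansion}. It also shows that the assembled scale $\sigma$ is $C^3$ on $S^3$, and hence admissible.

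A change of flat chart multiplies $\sigma$ by a smooth positive function $\Omega$, and multiplies $r$ by a smooth positive function that equals $\Omega$ along $\Sigma$. In the new chart, the smooth and logarithmic terms of~\eqref{expansion} contribute equally to $\gamma_+$ and $\gamma_-$. So $\mass$ is replaced by $\Omega^{-3}\mass$, and its sign is independent of the chart.

\begin{proof}[Proof of Theorem~\ref{PMT}]
If $\Sigma$ is a round sphere, then $\sigma$ is standard by uniqueness, and $\mass=0$. Suppose that $\Sigma$ is not a round sphere, so that $\sigma$ is not standard. Choose a flat chart in which the umbilic point is the origin, its osculating sphere is $\{t=0\}$, and $\partial_t\sigma(0)>0$. Lemma~\ref{parity} shows that $\alpha(0)=\beta(0)=0$. For small $t>0$, Equation~\eqref{expansion} then gives
\begin{align*}
Z\big((0,t),(0,-t)\big)&=\big(1+\lambda t^3\log t+\gamma_+t^3\big)\big(1-\lambda t^3\log t-\gamma_-t^3\big)+o(t^3)\\
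&=1-\mass(0)\,t^3+o(t^3)\, .
\end{align*}
Theorem~\ref{twopoint}(iii) now shows that $\mass(0)>0$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The Clifford torus}
Write $S^3\subset\mathbb C^2$ and $s=|z_1|^2-|z_2|^2$, so that the Clifford torus is $\{s=0\}$. In the absence of umbilic points we use an explicit comparison scale.

\begin{proposition}\label{Clifford}
The Clifford torus is not the zero locus of a smooth singular Yamabe scale on $S^3$.
\end{proposition}

\begin{proof}
We have $|\nabla s|^2=4(1-s^2)$, $\Delta s=-8s$ and $J=\frac32$. For $\tau=\frac12f(s)$ this gives
$$
\cS_\tau=(1-s^2)f'^2-\frac23\,f\,\big((1-s^2)f''-2sf'\big)-\frac14\,f^2\, .
$$
Take $f=s-\frac1{24}s^3$. Then $\tau$ vanishes only on the Clifford torus, and
$$
\cS_\tau=1-\frac7{64}\,s^4-\frac5{2304}\,s^6\leq1\, .
$$
In particular $1-\cS_\tau=\frac74\tau^4+O(\tau^6)$.

Suppose that $\sigma$ is a smooth singular Yamabe scale with the same zero locus. We may assume it has the same sign as $\tau$. Then $\varphi=(\tau/\sigma)^{1/2}$ is smooth and positive on $S^3$, and equals $1$ on the torus. Exchanging the roles of $\sigma$ and $\tau$ in Equation~\eqref{Yamabe} gives
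$$
\Delta^{\!\tau}\varphi=\tfrac34\big(\varphi^5-\cS_\tau\,\varphi\big)\, ,
$$
which holds on all of $S^3$ by continuity. At a maximum of $\varphi$ the left hand side is non-positive, so $\varphi\leq1$ everywhere. The function $w=1-\varphi$ is therefore non-negative. It vanishes on the torus and obeys
$$
(\Delta^{\!\tau}-3)\,w=-\tfrac{21}{16}\,\tau^4+O(\tau^5)+O(w^2)\, .
$$

Write $w=\tau^jq_j$ with $q_j$ smooth, beginning with $j=1$. For $j=1$ and then $j=2$, Equation~\eqref{indicial} shows that $q_j$ vanishes on the torus, so that $j$ may be increased. For $j=3$ the same conclusion holds because $w\geq0$ while $\tau^3$ changes sign. For $j=4$, Equation~\eqref{indicial} gives $5q_4=-\frac{21}{16}$ on the torus. This contradicts $w\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimal}]
Any two closed minimal surfaces in $S^3$ intersect~\cite{Frankel}, so $\Sigma$ is connected in both cases. It is orientable, so by Theorem~\ref{main} we need only exclude the possibility that it is a torus. Every embedded minimal torus in $S^3$ is congruent to the Clifford torus~\cite{Brendle}. Every embedded torus has Willmore energy at least that of the Clifford torus, with equality only for its M\"obius images~\cite{MN}. In either case M\"obius invariance and Proposition~\ref{Clifford} complete the proof.
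\end{proof}

\subsection{Cylinders}\label{cylinders}
Finally we show that the parity and regularity hypotheses of Theorem~\ref{odd} are needed. On $\R\times S^{d-1}$ with its product metric we have $J=\frac{d-2}2$. Given $\mu>0$, let $\sigma(t)$ solve
$$
\sigma''=\sigma-\frac d2\,\mu\,|\sigma|^{d-2}\sigma\, ,\qquad\sigma(0)=0\, ,\quad\sigma'(0)=1\, .
$$
Then
$$
\cS_\sigma=\sigma'^2-\sigma^2+\mu|\sigma|^d
$$
is a first integral, and so equals $1$. The function $1+\sigma^2-\mu|\sigma|^d$ has exactly two zeros, both simple, and hence the solution is periodic. It descends to a singular Yamabe scale on a Kleinian manifold $S^1\times S^{d-1}$, and its zero locus consists of round hyperspheres. The metric $g^o$ is not Einstein, since that would require $\sigma''=\sigma$.

When $d$ is even this scale is smooth, so Theorem~\ref{odd} has no analog in even dimensions. When $d$ is odd it is $C^{d,1}$, so the regularity assumed there is sharp. For $d=3$ its expansion at $t=0$ has $\gamma_\pm=\mp\mu/8$. The jump $\gamma_--\gamma_+=\mu/4$ is positive, as in Theorem~\ref{PMT}.

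\end{document}
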